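\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
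\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Singular stochastic PDEs with It\^o noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We merge the It\^o--Walsh theory of stochastic PDEs with Hairer's theory of regularity structures. Our equations contain a singular term, driven by a fixed model of regularity $-a$, and an It\^o term with a Lipschitz, progressively measurable coefficient and spatial covariance of order $|x|^{-\kappa}$. For $a+\kappa<2$ we prove well-posedness and continuity in the model, with no additional renormalization. For $a+\kappa>2$ continuity fails.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Martingale methods \cite{Wal86,Dal99} solve the stochastic heat equation
\begin{equation}\label{eq:ito}
du_t=\big(\Delta u_t+b_t(u_t)\big)dt+\sigma_t(u_t)\,Q\,dW_t
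\end{equation}
on the torus $\T^d$, for coefficients that are Lipschitz in $u$ and merely progressively measurable in $(t,\omega)$. Here $W$ is a cylindrical Wiener process and $Q$ is a bounded operator into the Sobolev space $H^{(d-\kappa)/2}$, with $0<\kappa\le d$. The model case is a noise with covariance $|x-y|^{-\kappa}$, and space-time white noise corresponds to $\kappa=d$. The theory works under Dalang's condition $\kappa<2$. Regularity structures \cite{Hai14} solve, by deterministic means, the singular equation
\begin{equation}\label{eq:sing}
\partial_tw=\Delta w+f(w)\,\xi .
\end{equation}
Now $f$ is smooth, and $\xi$ is a space-time distribution of parabolic regularity $-a$, enhanced to a \emph{model} $Z$. That theory works under the subcriticality condition $a<2$, and the solution depends continuously on $Z$.

For ordinary differential equations, the corresponding theories of It\^o and Lyons were united by Friz, Hocquet and L\^e \cite{FHL21}, whose introduction ends with the prospect of doing the same for PDEs. We carry this out, throughout the subcritical regime, for
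\begin{equation}\label{eq:main}
du_t=\big(\Delta u_t+f(u_t)\,\xi+b_t(u_t)\big)dt+\sigma_t(u_t)\,Q\,dW_t,\qquad u_t\colon\T^d\to\R^n .
\end{equation}
The two terms interact. Solutions of \eqref{eq:ito} have parabolic regularity just below $1-\kappa/2$, so the product $f(u)\xi$ is classical only if $2a+\kappa<2$. Beyond that range the usual remedy is to include $W$ in the model. This requires a smooth $\sigma$, and it excludes general progressive coefficients.

\medskip
\emph{Where such equations occur.}
(a) A population in a rough, frozen medium $\xi$ is also subject to fluctuations that are white in time. Equation \eqref{eq:main} describes its quenched dynamics.
(b) In filtering and in models with common noise, one conditions an SPDE on one of its two driving noises. That noise then becomes a fixed distribution $\xi$. The derivative of an $\alpha$-H\"older path has $a=2-2\alpha$.
(c) A control acting on the noise intensity of a singular SPDE is measurable in time and no better.

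\begin{theorem}\label{thm:intro}
Let $a+\kappa<2$ and let $f$ be smooth. Let $b,\sigma$ be progressively measurable, bounded, continuous in $x$ and uniformly Lipschitz in $u$. Fix a model $Z$ and a continuous initial datum $u_0$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} has a unique solution, up to the blow-up time of its supremum norm. Until it leaves a given ball, it depends in a locally Lipschitz way on $(u_0,b,\sigma,Z)$.
\item Suppose $Z$ is a limit of smooth models for which \eqref{eq:sing} becomes the renormalized equation $\partial_tw=\Delta w+N_\eps(t,x,w)$. Then the It\^o solutions of
\[
du^\eps_t=\big(\Delta u^\eps_t+N_\eps(t,x,u^\eps_t)+b_t(u^\eps_t)\big)dt+\sigma_t(u^\eps_t)\,Q\,dW_t
\]
converge to $u$ in probability, locally uniformly before blow-up.
\item If, in the setting of (ii), $n=1$ and $f\in C_b^\infty$, then the solution is global and its supremum norm on $[0,T]\times\T^d$ has all exponential moments.
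\end{enumerate}
If $a,\kappa<2$ and $a+\kappa>2$, then continuity in $Z$ fails, even for a triangular system with additive noise of continuous intensity.
\end{theorem}

Thus the It\^o term requires no new stochastic data and no new counterterm. The condition $a+\kappa<2$ reduces to Dalang's as $a\to0$, and to subcriticality as $\kappa\to0$. Precise statements are Theorem \ref{thm:spde}, Proposition \ref{prop:classical}, and Theorems \ref{thm:global} and \ref{thm:sharp}. The first two also allow nonlocal coefficients. They cover generalized KPZ systems as well, provided the It\^o noise is H\"older continuous in space.

The method is as follows. Let $\Phi_{s,t}$ be the solution map of \eqref{eq:sing} from time $s$ to time $t$. When everything is smooth, $\xi$ drops out of the differential of $s\mapsto\Phi_{s,t}(u_s)$:
\begin{equation}\label{eq:idea}
d_s\Phi_{s,t}(u_s)=D\Phi_{s,t}(u_s)\big(b\,ds+\sigma Q\,dW_s\big)+\tfrac12\Tr_{\sigma Q}D^2\Phi_{s,t}(u_s)\,ds .
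\end{equation}
We take this as the definition of a solution. Integrated up to $s=t$, it is a stochastic Volterra equation with Lipschitz coefficients. Two facts make the definition work. First, a solution of that Volterra equation automatically satisfies \eqref{eq:idea} for all $s<t$ (Theorem \ref{thm:exist}). Second, although $\Phi_{s,t}$ acts on functions, its first two derivatives extend to distributions of any regularity $\eta>a/2-1$ (Proposition \ref{prop:flow}). The noise has every spatial regularity below $-\kappa/2$, and this explains the condition $a+\kappa<2$.

\medskip
\emph{Earlier work.}
In finite dimensions, equations with both kinds of noise were treated by flow transformation \cite{CDFO13}, by joint lifts \cite{DOR15}, and in \cite{FHL21} by stochastic sewing \cite{Le20}. Recent developments include \cite{DFP26,FSZZ26,Hub26}. The transformation inverts the flow, which is impossible for \eqref{eq:sing}. Mild versions of stochastic sewing \cite{LS22,LT24} handle evolution equations whose additional driver is a Young or level-two rough path in time. Kern \cite{Ker21} proved a stochastic reconstruction theorem that contains Walsh's integral. When $f$ is linear and $\xi$ is independent of time, the singular term can be absorbed into the Anderson semigroup, as in \cite{PR21,EMR24}. We know of no earlier result that combines a nonlinear singular term, driven by a general model, with a Lipschitz It\^o coefficient.

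Identity \eqref{eq:idea} is a stochastic form of the Alekseev--Gr\"obner formula \cite{Ale61}. Such formulas are used in \cite{DS22,HHJM24} to compare diffusions that are already known to exist. For linear $\Phi$ the identity underlies the mild It\^o calculus of \cite{DJR19}. Differentiability of singular SPDEs in the initial datum appears in \cite{HM18}.

\medskip
\noindent\textbf{Summary and outlook}:
Section \ref{sec:abstract} constructs It\^o perturbations of an abstract, non-invertible evolution. Section \ref{sec:spde} applies this to regularity structures. Unlike \cite{FHL21}, we take $f$ smooth and non-random. The model is deterministic, or independent of $W$. We do not treat the line $a+\kappa=2$. Our counterexample uses a time-dependent $\sigma$, so autonomous coefficients may allow a larger range.

\medskip
\noindent\textbf{Notation.}
The horizon $T$ is fixed, $\T=\R/2\pi\mathbb Z$, and $P_t=e^{t\Delta}$. For noninteger $\eta$, $\cC^\eta$ is the closure of the smooth functions in the H\"older--Besov space $B^\eta_{\infty,\infty}(\T^d)$. We write $\cL^k(F;F')$ for the bounded $k$-linear maps and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. The norm of $\Lip(B;F)$ is the supremum norm plus the Lipschitz constant.

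\section{Preparations}

\subsection{Framework}
We work on a filtered probability space satisfying the usual conditions. It carries a cylindrical Wiener process $W$ on a separable Hilbert space $\cH$ with orthonormal basis $(e_k)$.

For a separable Banach space $F$, let $\cG(F)$ be the space of $\gamma$-radonifying operators $S\colon\cH\to F$. These are the operators for which the Gaussian series $\chi_S=\sum_kg_kSe_k$ converges in $L^2(F)$, and $\|S\|_{\cG(F)}=\|\chi_S\|_{L^2(F)}$. For a bounded bilinear map $B$ on $F$, put $\Tr_SB=\sum_kB(Se_k,Se_k)=\E B(\chi_S,\chi_S)$. For bounded linear $A$ we then have
\begin{equation}\label{eq:trace}
\|AS\|\le\|A\|\|S\|,\qquad
\|\Tr_SB-\Tr_{S'}B\|\le\|B\|\,(\|S\|+\|S'\|)\,\|S-S'\| .
\end{equation}

Fix separable Banach spaces
\[
E_+\hookrightarrow E\hookrightarrow E_- ,
\]
with $E$ dense in $E_-$ and $E_+$ isomorphic to an $L^q$-space, $2\le q<\infty$. Solutions will take values in $E$, the noise in $E_-$, and stochastic integrals in $E_+$. The closed ball of radius $R$ in $E$ is $B_R$. For progressive $\psi$ and $m\ge2$ we have \cite{NVW07}
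\begin{equation}\label{eq:bdg}
\Big\|\int_r^s\psi_v\,dW_v\Big\|_{L^m(E_+)}\le C_m\Big(\int_r^s\|\psi_v\|^2_{L^m(\cG(E_+))}\,dv\Big)^{1/2}.
\end{equation}
If $Y_s=y+\int_r^s\alpha_v\,dv+\int_r^s\psi_v\,dW_v$, with both integrals in $E_+$, It\^o's formula \cite[Thm.~2.4]{BNVW08} reads
\begin{equation}\label{eq:itoformula}
d\varphi(Y_v)=\big(D\varphi(Y_v)\alpha_v+\tfrac12\Tr_{\psi_v}D^2\varphi(Y_v)\big)dv+D\varphi(Y_v)\psi_v\,dW_v .
\end{equation}
We use it for $\cF_r$-measurable $y\in E$, for $Y$ confined to some $B_R$, and for $\varphi\in C^2_b(B_{R+1})$. This version follows by approximating $y$ with countably valued variables and localizing with the $C^2$ bump functions of $E_+$. For $E$-valued $\varphi$ we apply it to $\ell\circ\varphi$, $\ell\in E^*$.

\subsection{Volterra integrals}
Fix $\theta\in[0,\frac12)$ and $\delta\in(0,\frac12-\theta]$. For a kernel $k(v,t)$, $v<t$, with values in a normed space, set
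\[
[k]_v=\sup_{v<t\le t'}(t-v)^\theta\Big(\|k(v,t)\|+\frac{\|k(v,t')-k(v,t)\|}{(t'-t)^\delta}\Big),\qquad 0/0:=0 .
\]

\begin{lemma}\label{lem:volterra}
Let $I=[r,r']$ with $|I|\le1$, and let $m>2/\delta$. Let $\alpha(v,t)\in E_+$ and $\psi(v,t)\in\cG(E_+)$ be defined for $v<t$ in $I$ and progressive in $v$. Assume $[\alpha]_v+[\psi]_v\le\rho_v$ with $\sup_v\|\rho_v\|_m\le A$. Then
\[
J(s,t)=\int_r^s\alpha(v,t)\,dv+\int_r^s\psi(v,t)\,dW_v,\qquad r\le s\le t\le r',
\]
has a jointly continuous version, and $\big\|\sup_{s\le t}\|J(s,t)\|_{E_+}\big\|_m\le C|I|^\delta A$.
\end{lemma}

\begin{proof}
For $s\le s'\le t\le t'$, \eqref{eq:bdg} and the Cauchy--Schwarz inequality give
\begin{align*}
\|J(s',t)-J(s,t)\|_{L^m(E_+)}&\lesssim A\Big(\int_s^{s'}(t-v)^{-2\theta}dv\Big)^{1/2}\lesssim A(s'-s)^\delta,\\
\|J(s,t')-J(s,t)\|_{L^m(E_+)}&\lesssim A(t'-t)^\delta .
\end{align*}
So $(s,t)\mapsto J(s\wedge t,t)$ is $\delta$-H\"older from $I^2$ to $L^m(E_+)$, and it vanishes at $s=r$. Rescale $I^2$ to the unit square and apply Kolmogorov's criterion.
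\end{proof}

\subsection{Multiplicative noise}
The next standard estimate shows that a Lipschitz function $\sigma$ induces a Lipschitz map $y\mapsto\sigma(y)Q$ from $C(\T^d)$ to $\cG(\cC^\eta)$.

\begin{lemma}\label{lem:mult}
Let $0<\kappa\le d$, $\varrho=(d-\kappa)/2$ and $\eta<-\kappa/2$. For $y\in C(\T^d)$,
\[
\|yQ\|_{\cG(\cC^\eta)}\le C\|y\|_\infty\|Q\|_{\cL(\cH;H^\varrho)} .
\]
Moreover, let $Q_N=\pi_NQ$, where $\pi_N$ projects onto the Fourier modes $|j|\le N$. Then $\|y(Q-Q_N)\|_{\cG(\cC^\eta)}\to0$ for each such $y$.
\end{lemma}

\begin{proof}
Put $1/r=1-\kappa/(2d)$, so that $L^r\hookrightarrow H^{-\varrho}$. Let $\phi_j$ be the kernel of the $j$th Littlewood--Paley block. The Gaussian variable $\sum_kg_k(\phi_j*(yQe_k))(x)$ has standard deviation at most
\[
\|Q\|\,\|y\,\phi_j(x-\cdot)\|_{H^{-\varrho}}\lesssim\|Q\|\|y\|_\infty\|\phi_j\|_{L^r}\lesssim\|Q\|\|y\|_\infty2^{j\kappa/2}.
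\]
Hence $\sum_kg_k\,yQe_k$ converges in $L^p(\Omega;B^{\mu}_{p,p})$ for all $p<\infty$ and $\mu<-\kappa/2$, with the corresponding bound. Choose $\mu-d/p>\eta$ and use the Besov embedding. With $Q-Q_N$ in place of $Q$, the standard deviations obey the same bound and tend to zero for each $(j,x)$. Dominated convergence gives the last claim.
\end{proof}

\section{It\^o perturbations of evolutions}\label{sec:abstract}

\subsection{Regular evolutions}

\begin{definition}\label{def:evolution}
A \emph{regular evolution} is a family of partially defined maps $\Phi_{s,t}$ on $E$, $0\le s\le t\le T$, with the following property. For each $R$ there are $T_R>0$ and $K_R\ge R$ such that, for times at most $T_R$ apart, $\Phi_{s,t}$ is defined and $C^2$ near $B_R$, and:
\begin{enumerate}[(E1)]
\item $\Phi_{s,s}=\mathrm{id}$, and $(s,t)\mapsto\Phi_{s,t}(y)$ is continuous for $y\in B_R$. Moreover $\Phi_{s,t}(\Phi_{r,s}(y))=\Phi_{r,t}(y)$ whenever $y$ and $\Phi_{r,s}(y)$ lie in $B_R$.
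\item For $k=0,1,2$, the norm of $D^k\Phi_{s,t}$ in $\Lip(B_R;\cL^k(E;E))$ is at most $K_R$. So is the norm of $D\Phi_{s,t}$ in $\Lip(B_R;\cL(E_+;E_+))$.
\item For $k=1,2$ and $s<t$, $D^k\Phi_{s,t}$ extends to an element of $\Lip(B_R;\cL^k(E_-;E_+))$. As a kernel with values in this space, it satisfies $[D^k\Phi]_s\le K_R$.
\end{enumerate}
\end{definition}

For two evolutions with the same constants we set
\[
d_R(\Phi,\bar\Phi)=\sup_{y\in B_R}\sup_s\Big(\sup_t\|\Phi_{s,t}(y)-\bar\Phi_{s,t}(y)\|_E+\sum_{k=1,2}[D^k\Phi(y)-D^k\bar\Phi(y)]_s\Big).
\]
The brackets are taken in $\cL^k(E_-;E_+)$, again over times at most $T_R$ apart.

Coefficients $b\colon\Omega\times[0,T]\times E\to E_-$ and $\Sigma\colon\Omega\times[0,T]\times E\to\cG(E_-)$ are called \emph{admissible} if they are progressive for fixed $y$, and if their norms in $\Lip(B_R)$ are bounded by deterministic constants $L_R$. For a function $\varphi$ whose first two derivatives extend to $E_-$, put
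\[
\cA_v\varphi(y)=D\varphi(y)b_v(y)+\tfrac12\Tr_{\Sigma_v(y)}D^2\varphi(y),\qquad
\cS_v\varphi(y)=D\varphi(y)\Sigma_v(y).
\]
By (E3) and \eqref{eq:trace}, the kernels $\cA_v\Phi_{v,t}$ and $\cS_v\Phi_{v,t}$ satisfy
\begin{equation}\label{eq:kernels}
[\cA\Phi]_v\le C\ \text{ in }\Lip(B_R;E_+),\qquad[\cS\Phi]_v\le C\ \text{ in }\Lip(B_R;\cG(E_+)).
\end{equation}
They are progressive. Indeed, derivatives in directions from $E$ are limits of continuous difference quotients, $E$ is dense in $E_-$, and the Borel sets of $E_+$ are those induced from $E$.

\begin{definition}\label{def:solution}
Let $u$ be a continuous adapted $E$-valued process, constant after
\[
\tau_R=T\wedge\inf\{t:\|u_t\|_E\ge R\}.
\]
We call $u$ an \emph{$R$-solution} for $(\Phi,b,\Sigma)$ if there is $h\in(0,T_R]$ such that, for all $r\le s\le t\le r+h$, almost surely on $\{r<\tau_R\}$,
\begin{equation}\label{eq:solution}
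\Phi_{s\wedge\tau_R,t}(u_{s\wedge\tau_R})=\Phi_{r,t}(u_r)+\int_r^{s\wedge\tau_R}\cA_v\Phi_{v,t}(u_v)\,dv+\int_r^{s\wedge\tau_R}\cS_v\Phi_{v,t}(u_v)\,dW_v .
\end{equation}
A \emph{solution} is a process on $\bigcup_R[0,\tau_R]$ which, stopped at $\tau_R$, is an $R$-solution for every $R$.
\end{definition}

A solution is therefore defined on all of $[0,T]$ unless it is unbounded. For $\Phi_{s,t}=P_{t-s}$ one recovers the usual mild solutions.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:exist}
Let $\Phi$ be a regular evolution and let $b,\Sigma$ be admissible. For every $\cF_0$-measurable $u_0\in E$ there is a unique solution starting from $u_0$. Identity \eqref{eq:solution} holds with an $h$ that depends on the data only through $R$ and the constants $T_\bullet,K_\bullet,L_\bullet$.
\end{theorem}

\begin{proof}
Fix $R$ and $m>2/\delta$, and put $R'=K_R+2$. Let $2h\le T_R\wedge T_{R'}\wedge1$; we shall decrease $h$ twice. All times are capped at $T$. Let $\pi$ be the radial retraction of $E$ onto $B_R$, which is $2$-Lipschitz.

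\emph{Step 1: the Volterra equation.}
Fix $r$ and an $\cF_r$-measurable $y_0\in B_R$. Given a continuous adapted $u$ on $[r,r+h]$, define
\[
Y(s,t)=\Phi_{r,t}(y_0)+\int_r^s\cA_v\Phi_{v,t}(\pi u_v)\,dv+\int_r^s\cS_v\Phi_{v,t}(\pi u_v)\,dW_v
\]
for $r\le s\le r+h$ and $s\le t\le r+2h$. By \eqref{eq:kernels} and Lemma \ref{lem:volterra}, $Y$ is jointly continuous. For the same reason the map $u\mapsto(Y(t,t))_t$ acts on the adapted processes in $L^m(\Omega;C([r,r+h];E))$, with Lipschitz constant $Ch^\delta$. For small $h$ it has a fixed point $u$. From now on $Y$ is the associated field.

\emph{Step 2: the identity off the diagonal.}
Let $\tau$ be the first time in $[r,r+h]$ at which $\|u_s\|_E\ge R$, or $r+h$ if there is none. We claim that the continuous field
\[
e(s,t)=Y(s,t)-\Phi_{s,t}(\pi u_s)
\]
vanishes for $s\le\tau$. It vanishes at $s=r$. Put
\[
\tau'=\tau\wedge\inf\{s:\sup\nolimits_t\|e(s,t)\|_E\ge1\}.
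\]
For $v\le\tau'$ we have $\pi u_v=u_v$ and $Y(v,\cdot)\in B_{R'-1}$.

Fix $s\le t$. Up to $\tau'$, the process $v\mapsto Y(v,s)$, $v\in[r,s]$, is an It\^o process with coefficients
\[
\alpha_v=\cA_v\Phi_{v,s}(u_v)\in E_+,\qquad\psi_v=\cS_v\Phi_{v,s}(u_v)\in\cG(E_+).
\]
Both have norm at most $C(s-v)^{-\theta}$. By \eqref{eq:itoformula}, the differential of $v\mapsto\Phi_{s,t}(Y(v,s))$ is
\begin{equation}\label{eq:diff}
\big(D\Phi_{s,t}(y)\alpha_v+\tfrac12\Tr_{\psi_v}D^2\Phi_{s,t}(y)\big)dv+D\Phi_{s,t}(y)\psi_v\,dW_v,
\end{equation}
evaluated at $y=Y(v,s)$.

Now differentiate $\Phi_{v,t}=\Phi_{s,t}\circ\Phi_{v,s}$ twice. The resulting identities hold for directions in $E$, and by density for directions in $E_-$. They show that \eqref{eq:diff}, evaluated at $y=\Phi_{v,s}(u_v)$, equals
\[
\cA_v\Phi_{v,t}(u_v)\,dv+\cS_v\Phi_{v,t}(u_v)\,dW_v=d_vY(v,t).
\]
The two evaluation points differ by $e(v,s)$. The processes $Y(v,t)$ and $\Phi_{s,t}(Y(v,s))$ agree at $v=r$, by (E1). On $\{s\le\tau'\}$ they differ at $v=s$ by $e(s,t)$, since $Y(s,s)=u_s$. Thus (E2), \eqref{eq:bdg} and the Cauchy--Schwarz inequality give
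\[
\E\big[\one_{s\le\tau'}\|e(s,t)\|_E^2\big]\le C\int_r^s(s-v)^{-2\theta}\,\E\big[\one_{v\le\tau'}\|e(v,s)\|_E^2\big]\,dv .
\]
The supremum $M\le1$ of the left side over $(s,t)$ therefore satisfies $M\le Ch^{1-2\theta}M$. For small $h$ we get $M=0$. By continuity $e(s,t)=0$ for all $s\le\tau'$. Hence $\tau'=\tau$, and the claim follows.

\emph{Step 3: concatenation.}
Apply Steps 1 and 2 successively at the times $r_j=jh$, with $y_0=\pi u_{r_j}$, and stop the process at $\tau_R$. Let $r\le s\le t\le r+h$, with $r\in[r_j,r_{j+1})$. Then $t\le r_j+2h$. So Step 2 gives the increment of $v\mapsto\Phi_{v,t}(u_v)$ over the part of $[r,s\wedge\tau_R]$ lying in $[r_j,r_{j+1}]$, and also over the part lying in $[r_{j+1},r_{j+2}]$. Their sum is \eqref{eq:solution}.

\emph{Step 4: uniqueness.}
Let $u,\bar u$ be $R$-solutions with exit times $\tau_R,\bar\tau_R$. Put $\tau=\tau_R\wedge\bar\tau_R$ and
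\[
D_r=\sup_{t\le r\wedge\tau}\|u_t-\bar u_t\|_E .
\]
Take $h$ valid for both, and use \eqref{eq:solution} with $s=t$. For $r<t\le(r+h)\wedge\tau$ we get
\begin{equation}\label{eq:difference}
u_t-\bar u_t=\Phi_{r,t}(u_r)-\Phi_{r,t}(\bar u_r)+J(t,t).
\end{equation}
The kernels of $J$ are the differences of the two sets of kernels, multiplied by $\one_{v<\tau}$. By \eqref{eq:kernels} and Lemma \ref{lem:volterra},
\[
\|D_{r+h}\|_m\le(1+K_R)\|D_r\|_m+Ch^\delta\|D_{r+h}\|_m .
\]
If $u_0=\bar u_0$, then $D$ is bounded, and for small $h$ induction gives $D_T=0$. Hence $\tau_R=\bar\tau_R$ and $u=\bar u$.

Both sides of \eqref{eq:solution} are continuous in $s$, so the identity can be stopped. An $R$-solution stopped at a smaller radius is therefore a solution for that radius. By uniqueness the $R$-solutions are consistent, and together they form the solution.
\end{proof}

\subsection{Continuous dependence on data}

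\begin{theorem}\label{thm:stable}
Let $u,\bar u$ be the solutions for $(\Phi,b,\Sigma)$ and $(\bar\Phi,\bar b,\bar\Sigma)$, with common constants. Let $m>2/\delta$ and
\[
\epsilon=d_R(\Phi,\bar\Phi)+\sup_t\Big\|\sup_{y\in B_R}\big(\|b_t(y)-\bar b_t(y)\|_{E_-}+\|\Sigma_t(y)-\bar\Sigma_t(y)\|_{\cG(E_-)}\big)\Big\|_m .
\]
Then
\begin{equation}\label{eq:stable}
\Big\|\sup_{t\le\tau_R\wedge\bar\tau_R}\|u_t-\bar u_t\|_E\Big\|_m\le C\big(\|u_0-\bar u_0\|_{L^m(E)}+\epsilon\big).
\end{equation}
The constant depends on the data only through $R$ and $T_\bullet,K_\bullet,L_\bullet$.
\end{theorem}

\begin{proof}
Repeat Step 4, with the $h$ supplied by Theorem \ref{thm:exist}. The first two terms in \eqref{eq:difference} become $\Phi_{r,t}(u_r)-\bar\Phi_{r,t}(\bar u_r)$, of norm at most $K_RD_r+\epsilon$. By \eqref{eq:trace}, Lemma \ref{lem:volterra} applies to $J$ with $A=C(\|D_{r+h}\|_m+\epsilon)$. For small $h$ we get $\|D_{r+h}\|_m\le C(\|D_r\|_m+\epsilon)$. Iterate $\lceil T/h\rceil$ times.
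\end{proof}

\begin{remark}\label{rem:conv}
Use \eqref{eq:stable} with radius $R+1$. On the event where the supremum is less than $1$, we have $\bar\tau_{R+1}\ge\tau_R$. Convergence of the data therefore implies convergence of the solutions in probability, uniformly on $[0,\tau_R]$, for every $R$.
\end{remark}

\section{Singular stochastic PDEs with It\^o noise}\label{sec:spde}

Let $a\in(0,2)$ and $\zeta=1\wedge(2-a)$. The deterministic equation is the system
\begin{equation}\label{eq:det}
\partial_tw=\Delta w+\sum_jf_j(w)\,\xi_j+g(w)(\nabla w,\nabla w),\qquad w_t\colon\T^d\to\R^n,
\end{equation}
with smooth $f_j,g$ and finitely many noises of regularity $-a$. We consider two regimes:
\begin{enumerate}[(I)]
\item $g=0$, $\ a/2-1<\eta<0$, and $E=C(\T^d;\R^n)$;
\item $g$ is arbitrary, $\ 0<\eta<\zeta/2$, and $E=\cC^\eta$.
\end{enumerate}
In both, $E_-=\cC^\eta$ and $\eta_0=\eta\vee0$.

We fix the remaining exponents. Take $\gamma\in(2-\zeta,2)$ and put $\gamma'=\gamma+\zeta-2\in(0,1)$. In regime (I), choose $\eta'$ with $-2<\eta'<(2\eta-a)\wedge(-1)$. In regime (II), put $\eta'=2\eta-2$. In both cases $\eta_0<\eta'+2<\zeta$. Choose
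\[
\eta_0<\nu<(\eta'+2)\wedge(1+\eta),\qquad\theta=\tfrac12(\nu-\eta)<\tfrac12 .
\]
Finally choose $\delta\in(0,\frac12-\theta]$, $q\ge2$ and $\beta$ with $\eta_0+d/q<\beta<\nu-2\delta$. Let $E_+$ be the Bessel potential space $H^{\beta,q}$. Then $C^{\nu-2\delta}\hookrightarrow E_+\hookrightarrow E$.

\subsection{Modelled distributions}
We use the regularity structure of \eqref{eq:det}, constructed in \cite[\S8]{Hai14} and \cite{BHZ19}. Its noise symbols $\Xi_j$ have degree $-a$, which is the lowest degree. Each component of a solution takes values in a sector spanned by polynomials and by integrated symbols of degree at least $2-a$. We write $\cU$ for the product of these sectors. A \emph{model} is an admissible, spatially periodic model $Z=(\Pi,\Gamma)$. Its norm $\|Z\|$ and the distance $\|Z;\bar Z\|$ are taken over a fixed large time interval around $[0,T]$. The reconstruction operator is $\cR$.

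For $s\in[0,T]$ and $h\le1$, let $\cD^{\gamma,\mu}$ be the space of singular modelled distributions on $(s,s+h]\times\T^d$, as in \cite[Def.~6.2]{Hai14}. Their components of degree $\ell$ are of order $(t-s)^{((\mu-\ell)\wedge0)/2}$. We use the following known facts. The constants are uniform in $s$ and over bounded sets of models.

\begin{enumerate}[(R1)]
\item \cite[Props.~6.12, 6.15]{Hai14} For sectors of regularities $\alpha_1,\alpha_2$, the product is bounded from $\cD^{\gamma_1,\mu_1}\times\cD^{\gamma_2,\mu_2}$ to the space with exponents
\[
(\gamma_1+\alpha_2)\wedge(\gamma_2+\alpha_1)\quad\text{and}\quad(\mu_1+\alpha_2)\wedge(\mu_2+\alpha_1)\wedge(\mu_1+\mu_2).
\]
Multiplication by $\Xi_j$ lowers both exponents by $a$. The gradient lowers both by $1$.
\item \cite[Prop.~6.13]{Hai14} On a function-like sector, composition with a smooth function preserves $\cD^{\gamma,\mu}$ for $0\le\mu\le\gamma$. It is bounded and Lipschitz on bounded sets.
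\item \cite[Lem.~7.5]{Hai14} The Taylor lift $\mathbf Py$ of $P_{t-s}y$ is bounded from $E_-$ to $\cD^{\gamma,\eta}$ and from $E$ to $\cD^{\gamma,\eta_0}$. For $\eta_0=0$ this is the usual derivative bound for the heat kernel.
\item \cite[Prop.~6.9, Thm.~7.1, Lem.~7.3]{Hai14} The abstract heat convolution $\cP$, started at time $s$, maps $\cD^{\gamma',\eta'}$ to $\cD^{\gamma,\nu}(\cU)$ with norm $O(h^c)$, for some $c>0$. The function $\cR\cP G$ is the heat convolution of $\cR G$. It vanishes at time $s$, and its parabolic $\nu$-H\"older norm is at most $C_h\|G\|$.
\item These operations are also locally Lipschitz jointly in their arguments and the model, with the factor $h^c$ retained in (R4). For (R2) see \cite[Prop.~3.11]{HP15}. For the others this is part of the cited statements.
\end{enumerate}

Put $F(U)=\sum_jf_j(U)\Xi_j+g(U)(\nabla U,\nabla U)$. Hairer's solution of \eqref{eq:det}, started from $y$ at time $s$, is
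\begin{equation}\label{eq:fp}
\Phi^Z_{s,t}(y)=\cR U(t,\cdot),\qquad\text{where}\quad U=\mathbf Py+\cP F(U).
\end{equation}
Local solutions are unique, and restarting one at a later time gives the same solution \cite[Thm.~7.8, Prop.~7.11]{Hai14}.

\subsection{Differentiating along distributions}

\begin{proposition}\label{prop:flow}
In both regimes, $\Phi^Z$ is a regular evolution, and
\begin{equation}\label{eq:small}
\|\Phi^Z_{s,t}(y)-P_{t-s}y\|_E\le K_R(t-s)^\delta,\qquad y\in B_R,\quad t-s\le T_R .
\end{equation}
The constants depend on the data only through $R$, a bound on $\|Z\|$, and bounds on finitely many derivatives of $f,g$ on a ball. On bounded sets of models, $d_R(\Phi^Z,\Phi^{\bar Z})\le C\|Z;\bar Z\|$.
\end{proposition}

\begin{proof}
Write
\[
\mathbb X=\cD^{\gamma,\eta_0}(\cU)\ \hookrightarrow\ \mathbb Y=\cD^{\gamma,\eta}(\cU),\qquad\mathbb W=\cD^{\gamma',\eta'} .
\]

\emph{Step 1: the nonlinearity.}
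For $U\in\mathbb X$, (R1) and (R2) give $f_j(U)\Xi_j\in\cD^{\gamma-a,\eta_0-a}$. After truncation this space embeds in $\mathbb W$. In regime (II), $\nabla U\in\cD^{\gamma-1,\eta-1}$ takes values in a sector of regularity $\zeta-1$. Hence $g(U)(\nabla U,\nabla U)\in\cD^{\gamma+\zeta-2,2\eta-2}=\mathbb W$.

Composition is defined pointwise by a Taylor expansion, so it respects sums and products of smooth functions. It therefore preserves the identity
\[
f(U+V)-f(U)-Df(U)V=r(U,V)(V,V),
\]
where $r(u,v)=\int_0^1(1-\lambda)D^2f(u+\lambda v)\,d\lambda$. By (R1) and (R2), composition with $f$ is Fr\'echet differentiable with derivative $V\mapsto Df(U)V$. Iterating, $F\colon\mathbb X\to\mathbb W$ is smooth, and each derivative is bounded on bounded sets.

We claim that
\begin{equation}\label{eq:extend}
U\mapsto D^kF(U)\in\cL^k(\mathbb Y;\mathbb W),\qquad k=1,2,
\end{equation}
is bounded and Lipschitz on bounded subsets of $\mathbb X$. In regime (II) we have $\mathbb X=\mathbb Y$, and there is nothing more to show. In regime (I), let $V_1,V_2\in\mathbb Y$. They take values in sectors of regularity $0$, so (R1) gives
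\[
Df_j(U)V_1\,\Xi_j\in\cD^{\gamma-a,\eta-a},\qquad D^2f_j(U)(V_1,V_2)\,\Xi_j\in\cD^{\gamma-a,2\eta-a}.
\]
Both spaces embed in $\mathbb W$ because $\eta'<2\eta-a$. The Lipschitz dependence on $U$ follows from (R2). This is where $\eta>a/2-1$ is needed, since (R4) requires $\eta'>-2$.

\emph{Step 2: the fixed point and its derivatives.}
By (R3), $\|\mathbf Py\|_{\mathbb X}\le M$ for $y\in B_{R+2}$, with $M=M(R)$. By (R4) we can choose $h=T_R$ so that two bounds hold on the ball of radius $M+1$ in $\mathbb X$. First, $\|\cP F(U)\|_{\mathbb X}\le\frac12$. Second, $\cP DF(U)$ has norm at most $\frac12$, both on $\mathbb X$ and on $\mathbb Y$.

Then \eqref{eq:fp} has a solution $U(y)$ in this ball, smooth in $y$ by the implicit function theorem. The derivatives $V_i=DU(y)y_i$ and $V_{12}=D^2U(y)(y_1,y_2)$ solve
\begin{equation}\label{eq:variations}
\begin{aligned}
V_i&=\mathbf Py_i+\cP\big(DF(U)V_i\big),\\
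V_{12}&=\cP\big(DF(U)V_{12}+D^2F(U)(V_1,V_2)\big).
\end{aligned}
\end{equation}
The operator $1-\cP DF(U(y))$ is invertible on $\mathbb Y$, and its inverse is bounded and Lipschitz in $y$. By (R3) and \eqref{eq:extend}, equations \eqref{eq:variations} can thus be solved in $\mathbb Y$ for all $y_1,y_2\in E_-$. Consequently
\begin{equation}\label{eq:bounds}
\|D^kU\|_{\Lip(B_{R+1};\cL^k(E_-;\mathbb Y))}+\|D^k(F\circ U)\|_{\Lip(B_{R+1};\cL^k(E_-;\mathbb W))}\le C,\quad k=0,1,2 .
\end{equation}

\emph{Step 3: properties (E1)--(E3).}
We have
\[
\Phi_{s,t}(y)=P_{t-s}y+\Lambda_{s,t}(y),\qquad\Lambda_{s,\cdot}(y)=\cR\cP F(U(y)).
\]
A parabolically $\nu$-H\"older function is $\delta$-H\"older in time with values in $C^{\nu-2\delta}$. By (R4), $\cR\cP$ is therefore a bounded linear map from $\mathbb W$ to $C^\delta([s,s+h];E_+)$, and its images vanish at $s$. By \eqref{eq:bounds}, $\Lambda$ satisfies \eqref{eq:small} and the bounds in (E2) and (E3).

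The heat semigroup is bounded and strongly continuous on $E$ and on $E_+$. For $0<t\le t'\le1$ it also satisfies
\[
\|P_t\|_{\cL(E_-;E_+)}+(t'-t)^{-\delta}\|P_{t'}-P_t\|_{\cL(E_-;E_+)}\lesssim t^{-(\nu-\eta)/2}=t^{-\theta}.
\]
This proves (E2) and (E3).

The composition rule in (E1) is the restart property. The map $t\mapsto\Phi_{s,t}(y)$ is continuous, uniformly in $s$. For $s\le s'\le t$ with $s'-s$ small, the composition rule gives
\[
\|\Phi_{s,t}(y)-\Phi_{s',t}(y)\|_E\le C\|\Phi_{s,s'}(y)-y\|_E .
\]
The right side tends to zero with $s'-s$, which gives joint continuity.

\emph{Step 4: two models.}
Apply (R5) in turn to the equations for $U$, $V_i$ and $V_{12}$, with $\|y_i\|_{E_-}\le1$. In each case, the distance between the versions for $Z$ and $\bar Z$ is at most $Ch^c$ times itself, plus a multiple of $\|Z;\bar Z\|$ and of the preceding distances. After decreasing $T_R$, all these distances are at most $C\|Z;\bar Z\|$. By (R5) again, the same holds for the differences of $D^k\Lambda_{s,\cdot}(y)$, $k\le2$, in the norms of Step 3. The term $P_{t-s}y$ does not depend on the model.
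\end{proof}

A \emph{solution} of
\begin{equation}\label{eq:full}
du_t=\Big(\Delta u_t+\sum_jf_j(u_t)\xi_j+g(u_t)(\nabla u_t,\nabla u_t)+b_t(u_t)\Big)dt+\Sigma_t(u_t)\,dW_t
\end{equation}
is by definition a solution for $(\Phi^Z,b,\Sigma)$. This notion does not depend on the choice of $E_+$, because \eqref{eq:solution} can be tested against smooth functions. Proposition \ref{prop:flow} and Theorems \ref{thm:exist} and \ref{thm:stable} now give our main result.

\begin{theorem}\label{thm:spde}
In regime (I) or (II), let $Z$ be any model, let $b,\Sigma$ be admissible, and let $u_0\in E$ be $\cF_0$-measurable. Then \eqref{eq:full} has a unique solution. On bounded sets of models, estimate \eqref{eq:stable} holds with $\|Z;\bar Z\|$ in place of $d_R(\Phi,\bar\Phi)$.
\end{theorem}

\begin{example}\label{ex:nemytskii}
Let $a+\kappa<2$, and choose $\eta\in(a/2-1,-\kappa/2)$. For $b,\sigma$ as in Theorem \ref{thm:intro}, Lemma \ref{lem:mult} shows that $b$ and $\Sigma_t(y)=\sigma_t(y)Q$ are admissible in regime (I). This proves Theorem \ref{thm:intro}(i). In regime (II) one may take $\Sigma(y)=\sigma(y)Q$ with $\sigma\in C^2$ and $Q\in\cG(\cC^\eta)$.
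\end{example}

\subsection{Smooth models and renormalization}
We call a model \emph{classical} if it has the following two properties. Each $(\Pi_z\tau)(z')$ is continuous in $(z,z')$. There is a smooth function $N$ such that
\[
\cR F(U)(z)=N\big(z,\cR U(z),\nabla\cR U(z)\big)
\]
for all solutions $U$ of \eqref{eq:fp}. We require $N$ to be independent of the gradient in regime (I), and a polynomial of degree at most two in the gradient in regime (II). We write $N_s(y)$ for $N(s,\cdot,y,\nabla y)$.

For the BPHZ model of a mollified noise, $N$ is the renormalized nonlinearity of \cite{BCCH21}. Power counting allows at most one derivative of the solution in a counterterm. Terms with one derivative vanish by parity if the law of the mollified noise is invariant under $x\mapsto-x$. Such models are therefore classical in both regimes.

\begin{proposition}\label{prop:classical}
For a classical model, the solution of \eqref{eq:full} is a mild It\^o solution. That is, for every $R$, almost surely on $\{t\le\tau_R\}$,
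\begin{equation}\label{eq:mild}
u_t=P_tu_0+\int_0^tP_{t-s}\big(N_s(u_s)+b_s(u_s)\big)ds+\int_0^tP_{t-s}\Sigma_s(u_s)\,dW_s .
\end{equation}
In regime (II), $u\in L^2(0,\tau_R;H^1)$.
\end{proposition}

In regime (I), $N_s$ is locally Lipschitz on $E$, so \eqref{eq:mild} has only one solution. Together with Remark \ref{rem:conv}, this proves Theorem \ref{thm:intro}(ii).

\begin{proof}
By the semigroup property it suffices to prove the formula between times $r\le t\le r+h$, for small $h$, on the event $\{r<\tau_R\}$. Fix a smooth function $\phi$. For $r\le v<s\le t$ put
\[
\Psi_{v,s}(y)=\big\langle N_s(\Phi_{v,s}(y)),P_{t-s}\phi\big\rangle .
\]
For a continuous model, $\cR G(z)=(\Pi_zG(z))(z)$, and only components of degree at most $0$ contribute \cite[Rem.~3.15]{Hai14}. So if $G$ has weight exponent $\mu<0$ and starting time $v$, then
\begin{equation}\label{eq:pointwise}
|\cR G(s,x)|\le C_Z\|G\|\,(s-v)^{\mu/2}.
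\end{equation}
By \eqref{eq:bounds}, $\Psi_{v,s}$ is $C^2$. It is of order $(s-v)^{\eta'/2}$, and so are its first two derivatives in directions from $E_-$. This singularity is integrable, and
\begin{equation}\label{eq:LambdaPsi}
\langle\Lambda_{v,t}(y),\phi\rangle=\int_v^t\Psi_{v,s}(y)\,ds ,
\end{equation}
with the same identity for the first two derivatives.

For $v\le s-\eps$ we have $\Psi_{v,s}=\Psi_{s-\eps,s}\circ\Phi_{v,s-\eps}$. Apply It\^o's formula to the function $\Psi_{s-\eps,s}$ and the process \eqref{eq:solution} with terminal time $s-\eps$. With $s_\eps=((s-\eps)\vee r)\wedge\tau_R$, the chain rule gives
\[
\Psi_{s_\eps,s}(u_{s_\eps})=\Psi_{r,s}(u_r)+\int_r^{s_\eps}\cA_v\Psi_{v,s}(u_v)\,dv+\int_r^{s_\eps}\cS_v\Psi_{v,s}(u_v)\,dW_v .
\]
Integrate over $s\in[r,t]$. The integrands of the last two terms are bounded, so the stochastic Fubini theorem applies. As $\eps\to0$, the inner integrals over $s\in[v+\eps,t]$ converge uniformly. By \eqref{eq:LambdaPsi}, the right side converges in probability to
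\[
\Big\langle\Lambda_{r,t}(u_r)+\int_r^{t\wedge\tau_R}\cA_v\Lambda_{v,t}(u_v)\,dv+\int_r^{t\wedge\tau_R}\cS_v\Lambda_{v,t}(u_v)\,dW_v,\ \phi\Big\rangle .
\]
Recall that $\Lambda_{v,t}=\Phi_{v,t}-P_{t-v}$. On $\{t\le\tau_R\}$, identity \eqref{eq:solution} shows that this limit equals
\[
\Big\langle u_t-P_{t-r}u_r-\int_r^tP_{t-v}b_v(u_v)\,dv-\int_r^tP_{t-v}\Sigma_v(u_v)\,dW_v,\ \phi\Big\rangle .
\]

It remains to show that, on this event, the left side converges to $\int_r^t\langle N_s(u_s),P_{t-s}\phi\rangle ds$. We know that $\Phi_{s_\eps,s}(u_{s_\eps})\to u_s$ boundedly in $E$. In regime (I) this is enough.

In regime (II), apply \eqref{eq:pointwise} to $\nabla D^kU$. This bounds $\nabla D^k\Phi_{v,s}$ in the supremum norm by $C(s-v)^{(\eta-1)/2}$, for $k=0,1,2$. Since $\eta>0$, this bound is square integrable. The integrals in \eqref{eq:solution} therefore converge in the Hilbert space $H^1$, and
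\[
\Phi_{s_\eps,s}(u_{s_\eps})\to\Phi_{s\wedge\tau_R,s}(u_{s\wedge\tau_R})\quad\text{in }L^2\big(\{r<\tau_R\}\times[r,t];H^1\big).
\]
As $N$ is at most quadratic in the gradient, the nonlinear term converges in $L^1$.
\end{proof}

\subsection{Global solutions}
Call a model \emph{approximable} if it is a limit of classical models. These models play the part of geometric rough paths. For $\sigma=0$, global existence for the two-dimensional generalized parabolic Anderson model was proved in \cite{CFW24,SZZ24}. Our argument compares the solution with solutions restarted from constants. We claim no priority for this device in the deterministic case.

\begin{theorem}\label{thm:global}
In the setting of Theorem \ref{thm:intro}, let $n=1$ and $f_j\in C^\infty_b$. Let $Z$ be approximable and $\|u_0\|_\infty\le M$. Then the solution $u^Z$ exists on $[0,T]$, and
\[
\E\exp\Big(\lambda\sup_{t\le T}\|u^Z_t\|_\infty\Big)\le C_\lambda e^{\lambda M}\qquad\text{for all }\lambda>0 .
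\]
For each $m$, the map $Z\mapsto u^Z\in L^m(\Omega;C([0,T]\times\T^d))$ is uniformly continuous on bounded sets of approximable models. Both statements are uniform over coefficients $b,\sigma$ with common bounds and Lipschitz constants.
\end{theorem}

\begin{proof}
Write $u=u^Z$. Let $u^{r,c}$ be the solution on $[r,T]$ started from the constant $c$.

\emph{Step 1: comparison.}
We claim that, on the event where $u$ is defined at time $r$ and $\max u_r<c$, we have $u\le u^{r,c}$ as long as both exist. By Remark \ref{rem:conv} we may assume that $Z$ is classical. Both processes then solve the mild equation \eqref{eq:mild}. By stopping, we may assume that $N$ is bounded and Lipschitz.

We use the standard argument of \cite{DP93}. Replace $Q$ by the operator $Q_N$ of Lemma \ref{lem:mult}. The solutions are then variational, and It\^o's formula for $\|(u-u^{r,c})^+\|_{L^2}^2$ together with Gronwall's lemma gives the order. These approximations converge to the original solutions in $L^2(\Omega;E)$ at each time. Indeed, by \eqref{eq:bdg} and the singular Gronwall lemma, the squared error for $u$ is bounded by a multiple of
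\[
\sup_{t\le T}\int_0^t(t-s)^{-2\theta}\,\E\|\sigma_s(u_s)(Q-Q_N)\|^2_{\cG(E_-)}\,ds .
\]
This tends to zero by Lemma \ref{lem:mult}, H\"older's inequality and dominated convergence. The same applies to $u^{r,c}$.

\emph{Step 2: the barriers move slowly.}
The process $u^{r,c}-c$ starts from $0$. It solves the equation with coefficients $f_j(c+\cdot)$, $b(c+\cdot)$ and $\sigma(c+\cdot)$, whose bounds do not depend on $c$. Let $G^{r,c}_h$ be the event that its norm reaches $1$ by time $r+h$.

Up to that time, \eqref{eq:solution} and \eqref{eq:small} bound the norm by $K_1h^\delta+\sup_t\|J(t,t)\|_E$. Here $J$ is a Volterra integral whose kernels have bounded brackets. Multiply the kernels by $\one_A$, for $A\in\cF_r$, and apply Lemma \ref{lem:volterra} and Markov's inequality. For small $h$ we obtain
\begin{equation}\label{eq:barrier}
\PP(A\cap G^{r,c}_h)\le p(h)\,\PP(A),\qquad p(h)=Ch^{m\delta},
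\end{equation}
uniformly in $r$ and $c$.

\emph{Step 3: counting levels.}
For $k\ge1$, let $\rho_k$ be the first time at which $u$ is defined and $\max u_t=M+3k$. Put $\rho_k=\infty$ if there is none. Let $\rho^\eps$ be the first multiple of $\eps$ after $\rho_k$, and put $c=M+3k+1$.

Suppose that $\rho_{k+1}\le\rho_k+h<\infty$. For all small $\eps$, continuity gives $\rho^\eps<\rho_{k+1}$ and $\max u_{\rho^\eps}<c$. By Step 1, the event $G^{\rho^\eps,c}_h$ then occurs. Take $A\in\cF_{\rho_k}$ and apply \eqref{eq:barrier} to each of the events $A\cap\{\rho^\eps=r\}$. Summing over $r$ and using Fatou's lemma, we get
\[
\PP(\rho_{k+1}\le\rho_k+h\mid\cF_{\rho_k})\le p(h)\quad\text{on }\{\rho_k<\infty\}.
\]
Choose $\mu>0$ with $e^{-\mu h}\le p(h)$. Then $\E e^{-\mu\rho_{k+1}}\le2p(h)\,\E e^{-\mu\rho_k}$, and so
\[
\PP(\rho_{k+1}\le T)\le e^{\mu T}(2p(h))^k .
\]
The minimum of $u$ is treated in the same way. Since $p(h)$ can be made arbitrarily small, there is no blow-up, and the exponential bound follows.

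For continuity, split according to whether both solutions stay in the interior of $B_R$. On that event use Theorem \ref{thm:spde}. By the exponential bound, the contribution of its complement tends to zero uniformly as $R\to\infty$.
\end{proof}

Because the estimates are uniform in $b$ and $\sigma$, they pass to infima over controls. The value of a control problem for \eqref{eq:main} with a Lipschitz cost is therefore continuous in the model, even when the control acts on $\sigma$. One can also make the model random.

\begin{corollary}\label{cor:random}
In the setting of Theorem \ref{thm:global}, let $Z_\eps$ be random classical models on a second probability space $\Omega'$, with values in a separable set. Assume $Z_\eps\to Z$ in probability. Then the It\^o solutions of the renormalized equations converge in probability on $\Omega'\times\Omega$, uniformly on $[0,T]\times\T^d$. Their limit $u$ satisfies
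\[
\mathrm{Law}(u\mid Z)=\mathrm{Law}(u^z)\big|_{z=Z},
\]
and the right side is a continuous function of the model.
\end{corollary}

\begin{proof}
Put $\mathsf C=C([0,T]\times\T^d)$. The map $z\mapsto u^z\in L^0(\Omega;\mathsf C)$ is continuous on approximable models. Hence $u^{Z_\eps}\to u^Z$ in $L^0(\Omega';L^0(\Omega;\mathsf C))=L^0(\Omega'\times\Omega;\mathsf C)$. Proposition \ref{prop:classical} identifies $u^{Z_\eps}$, and Fubini's theorem gives the conditional law.
\end{proof}

\begin{example}
Let $\xi_\eps$ be a mollification of spatial white noise on $\T^2$, and let $C_\eps$ be the renormalization constant of \cite{Hai14} for the parabolic Anderson model. Let $\kappa<1$, $f\in C_b^\infty$, and let $\sigma$ be bounded and Lipschitz. Then the solutions of
\[
du^\eps=\big(\Delta u^\eps+f(u^\eps)\xi_\eps-C_\eps f'(u^\eps)f(u^\eps)\big)dt+\sigma_t(u^\eps)\,Q\,dW
\]
converge, globally in time. For $\kappa<\frac12$, Corollary \ref{cor:random} also applies to spatial white noise on $\T^3$ and to space-time white noise on $\T$. In those cases one uses even mollifiers and the usual counterterms; the models converge by \cite{HP15,CH16,HS24}.
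\end{example}

\subsection{Sharpness}
Let $\cH=L^2(\T^d)$ and $Q=(1-\Delta)^{-(d-\kappa)/4}$, with $0<\kappa<2$ and $\kappa\le d$. Consider the system
\begin{equation}\label{eq:triangular}
du=\Delta u\,dt+\sigma(t)\,Q\,dW,\qquad\partial_tv=\Delta v+u^2\xi,\qquad u_0=v_0=0 .
\end{equation}
Without the It\^o term, the first component is modelled by polynomials alone. A model for this system is therefore just a distribution $\xi$ of regularity $-a$, and there are no counterterms.

\begin{theorem}\label{thm:sharp}
Let $2-\kappa<a'<a<2$ and $\xi_k(t)=k^{a'/2}\cos(kt)$, so that $\xi_k\to0$ in the parabolic H\"older space of index $-a$. There is a deterministic continuous function $\sigma\colon[0,T]\to[1,2]$ for which the solutions of \eqref{eq:triangular} with $\xi=\xi_k$ have the following property: the variables $\int_{\T^d}v_k(T,x)\,dx$ are not tight.
\end{theorem}

\begin{proof}
We have
\[
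\int_{\T^d}v_k(T,x)\,dx=\int_0^T\|u_t\|_{L^2}^2\,\xi_k(t)\,dt .
\]
This variable lies in the sum of the Wiener chaoses of orders at most two. By hypercontractivity and the Paley--Zygmund inequality, a tight family of such variables is bounded in $L^2$. So it suffices to make the means unbounded.

Put $q_j=(1+|j|^2)^{-(d-\kappa)/2}$ and $\lambda_j=2|j|^2$, for $j\in\mathbb Z^d$. The mean equals $\ell_k(\sigma^2)$, where
\[
\ell_k(\phi)=k^{a'/2}\sum_jq_j\int_0^T\cos(kt)\int_0^te^{-\lambda_j(t-r)}\phi(r)\,dr\,dt .
\]
Since $\kappa<2$, this is a bounded linear functional on $C([0,T])$.

Take $\phi=\cos(k\,\cdot)$, and let $y_j$ denote the inner integral. Since $y_j'+\lambda_jy_j=\phi$, we have
\[
\int_0^T\phi\,y_j\,dt=\tfrac12y_j(T)^2+\lambda_j\int_0^Ty_j^2\,dt\ge0 .
\]
Explicitly,
\[
y_j(t)=\frac{\lambda_j\cos kt+k\sin kt-\lambda_je^{-\lambda_jt}}{\lambda_j^2+k^2}.
\]
For $k\le\lambda_j\le8k$ and large $k$, this gives
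\[
\int_0^T\phi\,y_j\,dt=\frac{\lambda_jT/2+O(1)}{\lambda_j^2+k^2}\gtrsim\frac1k .
\]
The weights $q_j$ of these modes add up to at least $ck^{\kappa/2}$. Hence
\[
\|\ell_k\|\gtrsim k^{(a'+\kappa-2)/2}\to\infty .
\]
By the Banach--Steinhaus theorem, $\sup_k|\ell_k(\phi)|=\infty$ for a dense set of $\phi\in C([0,T])$. Choose such a $\phi$ with values in $[1,4]$, and put $\sigma=\sqrt\phi$.
\end{proof}

\begin{remark}
Take $d=\kappa=1$, so that the It\^o noise is space-time white, and let $\alpha<\frac12$. Choose $a'\in(1,2-2\alpha)$. The scalar paths $X_k=\int\xi_k\,dt$ tend to zero in $C^\alpha$, and so their canonical lifts tend to zero as rough paths. The stability theorem of \cite{FHL21} therefore has no verbatim extension to heat equations driven by space-time white noise. The condition $a+\kappa<2$ reads $\kappa<2\alpha$ for such drivers.
\end{remark}

\end{document}
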